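# Revenue Maximization with Limited Supply: Tight Bounds for Item Pricing

Claude

*Autonomous unpublished manuscript*

**Abstract**

A seller posts prices on $n$ items, and unknown buyers arrive one at a time and purchase their favorite bundles. With unlimited supply, the seller can earn an $\Omega(1/\log n)$ fraction of the optimal social welfare, and this is best possible. With one copy of each item, the best known ratio is the $O(\log^2 n)$ of Chakraborty, Huang and Khanna (2009), even for submodular buyers. For sellers free to price each item separately, the only lower bound has been $\Omega(\log n)$.

We close this gap for submodular, XOS and subadditive buyers. For submodular buyers the optimal ratio is $\Theta(\log n)$, so limited supply costs only a constant factor. For XOS and subadditive buyers it is $\Theta(\log^2 n/\log\log n)$. The lower bound holds against all adaptive randomized item pricings, in random arrival order, and with the best fixed prices in hindsight as the benchmark. We also show that prices which never change achieve $O(\log^2 n)$ for submodular buyers, where the previous bound was $2^{O(\sqrt{\log n\log\log n})}$. Our upper bounds adapt the item-by-item accounting that Blum, Gupta, Mansour and Sharma developed for pricing with production costs.

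# 1 Introduction

Posting a price on each item is the most common way to sell. How much revenue can it guarantee when the buyers have combinatorial preferences about which the seller knows nothing? The usual benchmark is the optimal social welfare, which bounds the revenue of any voluntary sale. For digital goods the answer is known: a single random price comes within a factor $O(\log n)$ of the benchmark, and no item pricing does better (Balcan et al., 2008; Briest et al., 2008). Limited supply adds a second difficulty, since an item sold cheaply now is missing when a better customer arrives.

We consider the limited supply model of Balcan et al. (2008) and Chakraborty et al. (2009). The seller has one copy of each item and an estimate of the optimal welfare. It may change the prices between buyers, and it observes only what they purchase. The $O(\log^2 n)$ ratio of Chakraborty et al. loses one logarithm in guessing a price floor that protects the supply, and another in guessing what each buyer will pay above the floor. They show that this is nearly unavoidable if all items carry the same price. For general item prices, their results leave a gap between $\log n$ and $\log^2 n$. In other words, must the two losses multiply?

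Blum et al. (2011) show that the losses only *add* when many copies of each item can be produced. Their seller keeps a base price for each item, which rises with its sales, and shows each buyer a random surcharge on top. The surcharges collect a logarithmic fraction of the buyers' utility. A structural lemma charges the remaining welfare, one item at a time, to the final base prices, and earlier sales of the item pay for these. This needs logarithmically many copies. With a single copy there are no earlier sales, and their guarantee is vacuous. We find a substitute for the final price that works for submodular buyers, and we prove that no pricing strategy achieves a logarithmic ratio for XOS buyers.

## 1.1 Our Results and Techniques

The table gives the ratio of optimal welfare to expected revenue, for a seller who knows the optimal welfare up to a constant factor. A strategy is *static* if it never changes its prices, and *dynamic* otherwise.

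| Buyers | Pricing | Previous upper bound | Previous lower bound | This paper |
|---|---|---|---|---|
| submodular | dynamic | $O(\log^2 n)$ | $\Omega(\log n)$ | $\Theta(\log n)$ |
| XOS, subadditive | dynamic | $O(\log^2 n)$ | $\Omega(\log n)$ | $\Theta(\log^2 n/\log\log n)$ |
| submodular | static | $2^{O(\sqrt{\log n\log\log n})}$ | $\Omega(\log n)$ | $O(\log^2 n)$ |

Both results for submodular buyers rest on the Structural Lemma of Section 2.1. Suppose the items receive independent random base prices, and some are withheld from sale. The *shadow price* of an item is the highest base price at which it would sell, with all other random choices fixed. It is independent of the item's own price, so a random price collects a logarithmic fraction of it. On the other hand, the shadow price of a withheld item bounds every buyer's marginal value for that item. By submodularity, shadow prices therefore account for the welfare that the seller misses.

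In Section 3 we add random surcharges and obtain the ratio $O(\log n)$. In Section 4 we remove the surcharges and obtain the static result. That strategy offers a random $\Theta(1/\log n)$ fraction of the items at nearly the same price.

Marginal values do not control the missing welfare of XOS or subadditive buyers. For them, Section 5 uses an exponential price curve with a random shift, and compares the final prices across all the shifts. With one copy of each item this gives $O(\log^2 n/\log\log n)$. With $k\le\ln n$ copies it gives $O\big(\log^2 n/(k\log(2+\frac{\log n}{k}))\big)$, which reaches $O(\log n)$ at logarithmic supply.

Section 6 proves the matching lower bound for one copy. All buyers but one are additive. They remove every item that is priced far too low, and the remaining buyer is hidden among them. She has a second use for the items, which keeps her from paying for those that happen to be priced correctly.

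We do not know whether the static bound, or the bound for intermediate values of $k$, is tight.

## 1.2 Related work

Balcan et al. (2008) show that one static random price achieves $2^{O(\sqrt{\log n\log\log n})}$ for subadditive buyers. Chakraborty et al. (2009) prove a lower bound of $2^{\Omega(\sqrt{\log n})}$ for a single static price with XOS buyers. They give the dynamic $O(\log^2 n)$ strategy, and a lower bound of $\Omega((\log n/\log\log n)^2)$ for dynamic strategies that price all items equally. They also give a static strategy for XOS buyers whose ratio is linear in the number of buyers. To our knowledge, no better bounds were known for submodular buyers.

The lower bounds of Chakraborty et al. hold even when the seller knows the valuations. Such a bound cannot extend to general item prices, since an informed seller can reserve for each buyer her optimal bundle and lose only $O(\log n)$. Polylogarithmic guarantees for informed sellers appear in Anshelevich and Sekar (2017), for static prices and known XOS valuations, and in Chawla et al. (2025), for known distributions and a revenue benchmark.

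We borrow several ideas.

- The combination of base prices and surcharges is from Blum et al. (2011), who build on Awerbuch et al. (2003). The item-by-item accounting is also from Blum et al.
- Lemma 2.2 is essentially the single-buyer argument of Balcan et al. (2008).
- Exponential price curves are from Bartal et al. (2003). Offering a random subset of the items is used for welfare by Krysta and Vöcking (2012).
- Section 4 passes repeatedly to an allocation with fewer items, as do Balcan et al. and Anshelevich and Sekar.
- For one copy, the strategy of Section 5 is a close variant of that of Chakraborty et al. The improvement comes from the analysis.

# 2 Model, Notation, and Definitions

The seller has a set $\mathcal I$ of $n$ items and $k$ copies of each. Except in Section 5, $k=1$. Buyers $b=1,\dots,m$ arrive in order. Their number, order and valuations are fixed in advance and are unknown to the seller. Each valuation $v_b:2^{\mathcal I}\to\mathbb R_{\ge0}$ is monotone, with $v_b(\emptyset)=0$.

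Before each arrival, the seller posts a price in $[0,\infty]$ on every item in stock. Buyer $b$ purchases a set $S_b$ that maximizes value minus price, breaking ties arbitrarily, and the seller observes $S_b$. An item priced at $\infty$ is *withheld*; any price above the optimal welfare has the same effect.

Write $v(i\mid S)=v(S\cup\{i\})-v(S)$. A valuation is *submodular* if $v(i\mid S)$ is non-increasing in $S$. It is *XOS* if it is a maximum of non-negative additive functions, and *subadditive* if $v(S\cup T)\le v(S)+v(T)$ for all $S,T$. Each class contains the previous one.

We use a standard fact about submodular $v$. If $T$ contains each element of $O$ independently with probability $p$, then
$$\mathbb E[v(T)]\ge p\,v(O).\tag{1}$$
To see this, order $O$. The marginal value of an element given its predecessors in $T$ is at least its marginal value given all its predecessors in $O$.

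An *allocation* gives each buyer a set $O_b$, using each item at most $k$ times. $\mathsf{OPT}$ is the maximum of $\sum_b v_b(O_b)$, and $R(\mathsf{alg})$ is the expected revenue of a strategy. As in earlier work, the seller has an estimate of $\mathsf{OPT}$. It is given $Z>0$ and $\Gamma\ge1$ with $\mathsf{OPT}\le Z\le\Gamma\cdot\mathsf{OPT}$. We set
$$\theta=\frac{Z}{4\Gamma nk},\qquad \Lambda=\ln\frac Z\theta=\ln(4\Gamma nk).$$
Thus $nk\theta\le\mathsf{OPT}/4$ and $\Lambda>1$. For $k\le n$ we have $\Lambda=O(\log n)$, even if $\Gamma$ is polynomial in $n$. A *log-uniform* random variable has density $1/(\Lambda x)$ on $[\theta,Z]$.

In all our strategies, the price that buyer $b$ sees on an item is its *base price* plus a *surcharge* $\delta_b\ge0$, which is the same for all items.

## 2.1 Structural Lemma

Call a strategy an *independent pricing* if the base prices $\pi_i$ are drawn once, independently of one another and of the vector $\delta=(\delta_b)_b$, and no $\pi_i$ has an atom other than $\infty$. Let $N=\{i:\pi_i=\infty\}$ be the set of withheld items.

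**Lemma 2.1.** *For an independent pricing and submodular buyers, there are random variables $c_i\in[0,\mathsf{OPT}]$, with $c_i$ independent of $\pi_i$, such that the following hold almost surely.*

*a. If $\pi_i<c_i$, then item $i$ is sold.*

*b. If $i\in N$ and $\delta_b=0$, then $v_b(i\mid S_b)\le c_i$.*

*In particular, if $\delta_b=0$, then every $T\subseteq N$ satisfies*
$$v_b(T)\le v_b(S_b)+\sum_{i\in T}c_i.\tag{2}$$

The shadow price $c_i$ takes the place of the final price in the structural lemma of Blum et al. (2011). Inequality (2) charges missing value to shadow prices. Part (a) lets us collect them separately for each item.

**Proof of Lemma 2.1:** Almost surely, no buyer is indifferent between two distinct sets of finite price. Indeed, fix the two sets and an item in their symmetric difference. Given all other random choices, at most one finite price of that item causes a tie. So we may assume that every purchase is uniquely determined.

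Fix $i$, and consider the run with $i$ withheld and all other random choices unchanged. In this run, let $A_b$ be the set of items offered to buyer $b$, let $p_b$ be their prices, and let $u_b^{-i}$ be her utility. Define
$$c_{i,b}=\max_{S\subseteq A_b}\big(v_b(S\cup\{i\})-p_b(S)\big)-u_b^{-i}-\delta_b,\qquad c_i=\max\{0,\ \max_b c_{i,b}\}.$$
These quantities depend only on $\delta$ and the other base prices, so they are independent of $\pi_i$. Since $v_b(S\cup\{i\})\le v_b(S)+v_b(\{i\})$, we have $c_i\le\mathsf{OPT}$.

For (a), almost surely $\pi_i\ne c_{i,b}$ for every $b$. Suppose the actual run agrees with the run without $i$ until buyer $b$ arrives. Her best set containing $i$ has utility $u_b^{-i}+c_{i,b}-\pi_i$, and her best set avoiding $i$ has utility $u_b^{-i}$. If $\pi_i>c_{i,b}$, she makes the same purchase in both runs. If $\pi_i<c_{i,b}$, she buys $i$. Hence the first buyer with $\pi_i<c_{i,b}$ buys $i$, and such a buyer exists when $\pi_i<c_i$.

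For (b), the two runs are identical when $i\in N$. Taking $S=S_b$ in the definition gives $c_{i,b}\ge v_b(i\mid S_b)-\delta_b$.

Finally, monotonicity and submodularity give $v_b(T)\le v_b(S_b\cup T)\le v_b(S_b)+\sum_{i\in T}v_b(i\mid S_b)$. Together with (b), this proves (2). □

## 2.2 Collecting the buyers' utility

A strategy uses *random surcharges* if each $\delta_b$ is drawn afresh, and is $0$ with probability $1/2$ and log-uniform otherwise. The base prices shown to buyer $b$ may depend on the past, but not on $\delta_b$.

Let $u_b$ be the maximum utility of buyer $b$ at the base prices, over the items in stock when she arrives. Write $R(\mathsf{alg})=B+Q$, where $B$ is the expected total of base prices paid and $Q$ is the expected total of surcharges paid.

**Lemma 2.2.** *Suppose a strategy uses random surcharges and all its base prices are at least $\theta$. Then, for any valuations,*
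$$\mathbb E\Big[\sum_b u_b\Big]\le2\Lambda Q+2B.$$

*Proof.* Condition on everything determined before $\delta_b$ is drawn. Let $u_b(x)$ be the buyer's maximum utility under surcharge $x$. This function is convex and piecewise linear, with $u_b(0)=u_b$ and $u_b(Z)=0$. Except at finitely many $x$, every optimal set has size $-u_b'(x)$. Her expected surcharge payment is therefore
$$\frac12\int_\theta^Z x\,(-u_b'(x))\,\frac{dx}{\Lambda x}=\frac{u_b(\theta)}{2\Lambda}.$$

If $\delta_b=0$, her purchase satisfies $u_b-u_b(\theta)\le\theta|S_b|$, and $\theta|S_b|$ is at most her base payment. This event has probability $1/2$, so $u_b-u_b(\theta)$ is at most twice her expected base payment. Adding the two bounds, removing the conditioning and summing over $b$ proves the lemma. □

# 3 Submodular Buyers: Independent Base Prices

A common price floor is right only with probability about $1/\log n$, and even then the surcharges collect only a $1/\log n$ fraction of the value. We avoid this by letting every item draw its own floor. Appendix A shows that neither the floors nor the surcharges suffice alone.

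## 3.1 Algorithm

1. Independently for each item $i$, set $\pi_i=\infty$ with probability $1/2$. Otherwise draw $\pi_i$ log-uniformly.
2. For each buyer $b$, draw a random surcharge $\delta_b$, and post the price $\pi_i+\delta_b$ on each unsold item $i$.

This is an independent pricing. Its prices do not depend on the purchases or on the number of buyers.

## 3.2 Analysis

Let $B_i$ be the expected base revenue from item $i$, so that $B=\sum_iB_i$. We need one inequality for each item.

**Lemma 3.1.** *For every item $i$, $\ \mathbb E\big[c_i\,\mathbf 1[i\in N]\big]\le\Lambda B_i+\theta/2$.*

We first derive the guarantee from it.

**Theorem 3.2.** *For any sequence of submodular buyers,*
$$R(\mathsf{alg})\ge\frac{\mathsf{OPT}}{8(\Lambda+2)},\qquad\text{where }\Lambda=\ln(4\Gamma n).$$

This matches the $\Omega(\log n)$ lower bound, which holds already for one submodular buyer (Appendix A.3).

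**Proof of Theorem 3.2:** Fix an optimal allocation $(O_b)$. Apply (2) with $T=O_b\cap N$ to every buyer with $\delta_b=0$. The sets $O_b$ are disjoint, so
$$\sum_b\mathbf 1[\delta_b=0]\,v_b(O_b\cap N)\ \le\ \sum_b\mathbf 1[\delta_b=0]\,v_b(S_b)+\sum_{i\in N}c_i.\tag{3}$$
We take the expectation of each of the three sums.

- The set $N$ is independent of $\delta$ and contains each item independently with probability $1/2$. By (1), the left side has expectation at least $\mathsf{OPT}/4$.
- When $\delta_b=0$, the value $v_b(S_b)$ equals $u_b$ plus the buyer's base payment. Also, $u_b$ is independent of $\delta_b$. By Lemma 2.2, the first sum on the right has expectation at most $\frac12\mathbb E[\sum_bu_b]+B\le\Lambda Q+2B$.
- By Lemma 3.1, the last sum has expectation at most $\Lambda B+n\theta/2\le\Lambda B+\mathsf{OPT}/8$.

Hence $\mathsf{OPT}/8\le\Lambda Q+(\Lambda+2)B\le(\Lambda+2)R(\mathsf{alg})$. □

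**Proof of Lemma 3.1:** By Lemma 2.1, item $i$ is sold whenever $\pi_i<c_i$. Moreover $c_i\le Z$, and $c_i$ is independent of $\pi_i$. Thus
$$B_i\ge\mathbb E\big[\pi_i\mathbf 1[\pi_i<c_i]\big]=\mathbb E\Big[\frac12\int_\theta^{\max\{\theta,c_i\}}x\,\frac{dx}{\Lambda x}\Big]\ge\frac{\mathbb E[c_i]-\theta}{2\Lambda}.$$
By the same independence, $\mathbb E[c_i\mathbf 1[i\in N]]=\mathbb E[c_i]/2$, and the lemma follows. □

# 4 Submodular Buyers: Static Prices

A static seller cannot use surcharges, so buyers may keep most of the welfare as utility. However, if revenue is low at some price, then few items sell at that price. The Structural Lemma then yields an allocation that uses few items and retains most of the welfare. That allocation remains attractive at twice the price, and this cannot continue through all price levels.

## 4.1 Algorithm

Let $L=\lceil\log_2(4\Gamma n)\rceil$, $\varepsilon=1/(2L)$ and $q_h=2^h\theta$. Note that $q_L\ge Z$.

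1. Choose $h$ uniformly from $\{0,\dots,L-1\}$.
2. Withhold each item independently with probability $1-\varepsilon$.
3. Give each remaining item an independent uniform price in $[q_h/2,q_h]$.

Given $h$, this is an independent pricing with all surcharges zero. The spread in Step 3 serves only to rule out ties.

## 4.2 Analysis

Let $R_h$ be the expected revenue given $h$. For $q\ge0$, define
$$\Phi(q)=\max_{(O_b)}\ \sum_b\big(v_b(O_b)-q|O_b|\big),$$
where the maximum is over allocations. This is the optimal welfare if each item had production cost $q$.

**Lemma 4.1.** *For every $h\in\{0,\dots,L-1\}$, $\ \Phi(q_{h+1})\ge(1-\varepsilon)\Phi(q_h)-4R_h/\varepsilon$.*

**Theorem 4.2.** *For any sequence of submodular buyers, the static strategy satisfies $R(\mathsf{alg})\ge\mathsf{OPT}/(32L^2)$.*

**Proof of Theorem 4.2:** We have $\Phi(q_0)\ge\mathsf{OPT}-n\theta\ge\frac34\mathsf{OPT}$ and $\Phi(q_L)=0$. Since $\Phi\le\mathsf{OPT}$, Lemma 4.1 gives $\Phi(q_h)-\Phi(q_{h+1})\le\varepsilon\,\mathsf{OPT}+4R_h/\varepsilon$. Summing over $h$,
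$$\tfrac34\mathsf{OPT}\le\tfrac12\mathsf{OPT}+8L\sum_hR_h=\tfrac12\mathsf{OPT}+8L^2R(\mathsf{alg}).\qquad\square$$

**Proof of Lemma 4.1:** Fix $h$, write $q=q_h$, and let $(O_b)$ attain $\Phi(q)$. Let $F=\{i\in N:c_i\ge q\}$, and define
$$O_b'=S_b\cup(O_b\cap F).$$
The purchases $S_b$ avoid $N$, so $(O'_b)$ is an allocation.

We first bound its value. Every $i\in(O_b\cap N)\setminus F$ has $v_b(i\mid O_b')\le v_b(i\mid S_b)\le c_i<q$, by submodularity and Lemma 2.1(b). Hence
$$v_b(O_b\cap N)\le v_b\big(O'_b\cup(O_b\cap N)\big)\le v_b(O_b')+q\,|O_b\cap N|.$$
Now use (1) and $\mathbb E|O_b\cap N|=(1-\varepsilon)|O_b|$ to get
$$\mathbb E\Big[\sum_bv_b(O_b')\Big]\ge(1-\varepsilon)\Phi(q).\tag{4}$$

Next we bound its size. Let $X$ be the expected number of items sold, so that $R_h\ge qX/2$. Finite prices are almost surely below $q$. By Lemma 2.1(a) and independence, item $i$ is therefore sold with probability at least $\varepsilon\Pr[c_i\ge q]$. It belongs to $F$ with probability $(1-\varepsilon)\Pr[c_i\ge q]$. Thus
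$$\mathbb E\Big[\sum_b|O_b'|\Big]\le X+\frac{1-\varepsilon}{\varepsilon}X=\frac X\varepsilon\le\frac{2R_h}{\varepsilon q}.\tag{5}$$

In every outcome, $\Phi(2q)\ge\sum_b(v_b(O'_b)-2q|O'_b|)$. Taking expectations and substituting (4) and (5) proves the lemma. □

# 5 Subadditive Buyers: Shifted Price Curves

In this section each item has $k$ copies, where $1\le k\le\Lambda$. With logarithmically many copies, the base price can double after every sale. The final price is then at most twice the last price paid. With fewer copies the jumps are much larger, so we randomize where they occur.

## 5.1 Algorithm

Let $K=2\Lambda/k$ and $s=\lceil\Lambda/(k\ln K)\rceil$. Since $\ln(2x)\le x$ for $x\ge1$, we have $\Lambda/(k\ln K)\ge1$. Consequently,
$$s\le\frac{2\Lambda}{k\ln K}\qquad\text{and}\qquad\theta K^{sk}\ge Z.\tag{6}$$

1. Choose one shift $\sigma$ uniformly from $\{0,\dots,s-1\}$.
2. When $x<k$ copies of an item have been sold, set its base price to $\theta K^{\sigma+sx}$.
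3. Show each buyer a random surcharge.

For $k=1$, all unsold items carry the same price at all times.

## 5.2 Analysis

The *final price* of an item is $\theta K^{\sigma+sx}$, where $x\le k$ is the number of copies sold by the end. By (6), a sold-out item has final price at least $Z$.

In a single run, the final price of an item may far exceed its revenue. The next lemma says that this cannot happen for all shifts at once.

**Lemma 5.1.** *Consider one item and any $s$ runs, one for each shift. Let $P^\sigma$ be its final price and $\beta^\sigma$ its base revenue in the run with shift $\sigma$. Then*
$$\min_\sigma P^\sigma\le\theta+K\sum_\sigma\beta^\sigma.$$

**Theorem 5.2.** *For any sequence of subadditive buyers and $1\le k\le\Lambda$,*
$$R(\mathsf{alg})\ge\frac{k\ln(2\Lambda/k)}{11\Lambda^2}\,\mathsf{OPT}.$$
*In particular, for $k=1$ and $\Gamma\le\mathrm{poly}(n)$, the ratio is $O(\log^2n/\log\log n)$.*

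**Proof of Theorem 5.2:** For the analysis, run the strategy independently $s$ times on the same buyers, once with each shift. Superscripts indicate the run.

Fix an optimal allocation $(O_b)$. Partition each $O_b$ into sets $O_b^0,\dots,O_b^{s-1}$ by assigning item $i$ to a shift that minimizes its final price $P_i^\sigma$. We claim that
$$u_b^\sigma\ge v_b(O_b^\sigma)-\sum_{i\in O_b^\sigma}P_i^\sigma.\tag{7}$$
If all of $O_b^\sigma$ is in stock when $b$ arrives in run $\sigma$, this holds because base prices only rise. Otherwise, some item in the set has final price at least $Z$, and the right side is at most zero.

By subadditivity, $v_b(O_b)\le\sum_\sigma v_b(O_b^\sigma)$. Each item lies in at most $k$ of the sets $O_b$. Summing (7) and applying Lemma 5.1 gives
$$\mathsf{OPT}\le\sum_{\sigma,b}u_b^\sigma+k\sum_i\min_\sigma P_i^\sigma\le\sum_{\sigma,b}u_b^\sigma+nk\theta+kK\sum_{\sigma,i}\beta_i^\sigma.$$

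Take expectations, apply Lemma 2.2 to each run, and use $kK=2\Lambda$ and $nk\theta\le\mathsf{OPT}/4$:
$$\tfrac34\mathsf{OPT}\le\sum_\sigma\big(2\Lambda Q^\sigma+(2+2\Lambda)B^\sigma\big)\le4\Lambda s\,R(\mathsf{alg}).$$
The theorem follows from (6), since $3/32>1/11$. □

**Proof of Lemma 5.1:** If no run sells the item, then $P^0=\theta$. Otherwise, let $x^\sigma$ be the number of copies sold in run $\sigma$. The $s$ exponents $\sigma+sx^\sigma$ are distinct modulo $s$, so the largest exceeds the smallest by at least $s-1$.

The largest exponent is at least $s$, so it belongs to a run that sold a copy. The last copy sold in that run had base price $K^{-s}\max_\sigma P^\sigma\ge K^{-1}\min_\sigma P^\sigma$. □

# 6 A Matching Lower Bound for XOS Buyers

We return to one copy of each item. The main result of this section is the following.

**Theorem 6.1.** *Let $n$ be sufficiently large. Consider any randomized dynamic strategy that is given an estimate $Z$ with $\Gamma=2$, together with the number of buyers. There is a collection of $n^3$ buyers, one XOS and the others additive, with the following properties.*

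*a. If the buyers arrive in uniformly random order, then $R(\mathsf{alg})=O\big(\mathsf{OPT}\cdot\log\log n/\log^2n\big)$.*

*b. Some static item prices earn at least $\mathsf{OPT}/3$ in every order.*

By averaging, (a) also holds for some fixed order. Together with Theorem 5.2, this determines the optimal ratio for both XOS and subadditive buyers.

## 6.1 Intuition

Each item has a hidden value, and the total value is spread evenly over $\Theta(\log n)$ scales. Many identical *scavengers* buy any item priced below a $\Theta(1/\log^2n)$ fraction of its value. Hidden among them is one *principal*, who has the full values.

When the principal arrives, she benefits only from items priced below their value but above the scavengers' threshold. This window covers $O(\log\log n)$ scales, so it holds an $O(\log\log n/\log n)$ fraction of the welfare. We give her an alternative worth slightly more than that. The alternative is a harmonic valuation, from which item prices extract only an $O(1/\log n)$ fraction.

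## 6.2 The instance

Set
$$A=n^{1/4},\quad M=\lceil A\rceil,\quad\ell=\ln A,\quad D=\ell^2,\quad w=\frac{4n\ln(2D)}{\ell},\quad m=n^3.$$
Throughout, $n$ is sufficiently large.

Draw the values $a_i$ independently with density $\gamma/x^2$ on $[1,A]$, where $\gamma=A/(A-1)$. Then $\mathbb E[a_i]=\gamma\ell$ and $\mathbb E[a_i^2]=A$. Write $a(S)=\sum_{i\in S}a_i$.

Let $g(t)=w\sum_{j=1}^{\min\{t,M\}}1/j$. We will use
$$4n\ln(2D)\le g(M)\le8n\ln(2D),\qquad g(t)-g(t-1)\le w/t.\tag{8}$$

There are $m-1$ scavengers, each with the additive valuation $a(S)/D$. The principal has valuation
$$v(S)=\max\{a(S),\ g(|S|)\}.$$
The function $S\mapsto g(|S|)$ is monotone and submodular, hence XOS. Thus $v$ is XOS as well.

The principal arrives at a uniformly random position $T$, independent of $a$. Since the scavengers are identical, this is the same as a uniformly random order. The seller is given $Z=1.2\,n\ell$.

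## 6.3 Analysis

**Lemma 6.2.** *Every deterministic strategy has expected revenue at most $2w$, where the expectation is over $a$ and $T$.*

**Proof of Theorem 6.1:** Call $a$ *typical* if $0.9\,n\ell\le a(\mathcal I)\le1.1\,n\ell$. By Chebyshev's inequality, $a$ is typical with probability at least $2/3$.

We always have $a(\mathcal I)\le\mathsf{OPT}\le a(\mathcal I)+g(M)$. For typical $a$, (8) therefore gives $0.9\,n\ell\le\mathsf{OPT}\le1.2\,n\ell$, so the estimate $Z$ is valid.

Averaging Lemma 6.2 over the seller's random choices shows that some typical $a$ has $R(\mathsf{alg})\le3w$. For this $a$,
$$\frac{\mathsf{OPT}}{R(\mathsf{alg})}\ge\frac{0.9\,\ell^2}{12\ln(2\ell^2)}=\Omega\Big(\frac{\log^2n}{\log\log n}\Big).$$

For (b), post the prices $a_i/2$. No scavenger buys anything, since $D>2$. The principal has utility $a(\mathcal I)/2>g(M)$ from the whole set, and less from any other set. She pays $a(\mathcal I)/2\ge\mathsf{OPT}/3$. □

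It remains to prove Lemma 6.2. Fix a deterministic strategy, and consider the *reference run* in which all $m$ buyers are scavengers. The actual run agrees with it up to and including the prices posted at step $T$.

In the reference run, let $p_i(t)$ be the price of an unsold item $i$ at step $t$. Define
$$f_i(t)=\min\{A,\ p_i(1),\dots,p_i(t-1)\}.$$
Call step $t$ a *markdown* if $p_i(t)<f_i(t)/2$ for some unsold item $i$. We show that markdowns are rare, and that at other steps the principal pays little.

**Lemma 6.3.** *For every $a$, the reference run has at most $n^2$ markdowns.*

*Proof.* Each markdown caused by item $i$ reduces $f_i$ by a factor of more than two. Initially $f_i=A$. While $i$ is unsold, $f_i\ge1/D$, because a scavenger buys it at any lower price. So each item causes at most $1+\log_2(AD)\le n$ markdowns. □

Define
$$Y(t)=\sum_{i\text{ unsold at step }t}\max\{a_i-p_i(t),0\}.$$
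This is the most utility the principal could obtain at step $t$ from the additive part of her valuation.

**Lemma 6.4.** *Fix $t$, and condition on a positive-probability history of purchases before step $t$ for which $t$ is not a markdown. Then $\Pr[Y(t)>3n\ln(2D)]\le n^{-1/2}$.*

*Proof.* The strategy is deterministic and there are finitely many histories, so only finitely many prices can occur. Almost surely, none of them equals any $a_i/D$. A scavenger then buys exactly the unsold items with $p_i<a_i/D$.

The history determines the prices through step $t$, and it is a conjunction of separate conditions on the individual values $a_i$. These values therefore remain independent. For an unsold item, the condition is $a_i\le y_i$, where $y_i=\min\{A,Df_i(t)\}$. Since $t$ is not a markdown, $y_i\le2Dp_i(t)$.

Consider the term of $Y(t)$ for an unsold item with finite price; the other terms are zero. If $y_i\le2$, this term is at most $2\le2\ln(2D)$. Otherwise, the unconditional probability of $a_i\le y_i$ is $\gamma(1-1/y_i)\ge\gamma/2$, so the conditional density of $a_i$ is at most $2/x^2$. The expectation of the term is then at most
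$$\int_{p_i(t)}^{2Dp_i(t)}x\cdot\frac2{x^2}\,dx=2\ln(2D).$$

Hence $Y(t)$ has conditional mean at most $2n\ln(2D)$. Its terms are independent and lie in $[0,A]$, so its conditional variance is at most $nA^2=n^{3/2}$. Chebyshev's inequality completes the proof. □

**Lemma 6.5.** *If $Y(T)\le3n\ln(2D)$, then the principal pays at most $w$.*

*Proof.* Let $S$ be her purchase, which we may assume is nonempty, and let $p$ be the prices she sees. She does not gain by dropping an item, so $p_i\le v(S)-v(S\setminus\{i\})$ for each $i\in S$. There are two cases.

- **$v(S)=g(|S|)$.** Then $p_i\le g(|S|)-g(|S|-1)\le w/|S|$ for each $i\in S$, and she pays at most $w$.

- **$v(S)=a(S)$.** Then $p_i\le a_i\le A$ for each $i\in S$, and her utility is at most $Y(T)$. If $|S|\ge M$, then any $M$ items of $S$ would give her utility at least
$$g(M)-MA>3n\ln(2D)\ge Y(T),$$
by (8) and $MA\le2\sqrt n$. This contradicts the choice of $S$. So $|S|<M$, and she pays at most $MA\le w$. □

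**Proof of Lemma 6.2:** The scavengers together pay at most $a(\mathcal I)/D$, which has expectation $\gamma n/\ell\le2n/\ell$.

The principal never pays more than $v(\mathcal I)\le nA$. Her position $T$ is independent of the reference run. By Lemma 6.3, it is a markdown with probability at most $n^2/m=1/n$. By Lemma 6.4, the probability that it is not a markdown and $Y(T)>3n\ln(2D)$ is at most $n^{-1/2}$. In all other cases she pays at most $w$, by Lemma 6.5.

The expected revenue is therefore at most
$$\frac{2n}{\ell}+w+\big(n^{-1}+n^{-1/2}\big)\,nA\le2w.\qquad\square$$

# References

E. Anshelevich and S. Sekar. Price doubling and item halving: Robust revenue guarantees for item pricing. In *EC*, 2017.

B. Awerbuch, Y. Azar, and A. Meyerson. Reducing truth-telling online mechanisms to online optimization. In *STOC*, 2003.

M.-F. Balcan, A. Blum, and Y. Mansour. Item pricing for revenue maximization. In *EC*, 2008.

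Y. Bartal, R. Gonen, and N. Nisan. Incentive compatible multi unit combinatorial auctions. In *TARK*, 2003.

A. Blum, A. Gupta, Y. Mansour, and A. Sharma. Welfare and profit maximization with production costs. In *FOCS*, 2011.

P. Briest, M. Hoefer, and P. Krysta. Stackelberg network pricing games. In *STACS*, 2008.

T. Chakraborty, Z. Huang, and S. Khanna. Dynamic and non-uniform pricing strategies for revenue maximization. In *FOCS*, 2009. arXiv:0905.3191.

S. Chawla, D. Christou, T. Dang, Z. Huang, G. Kehne, and R. Rezvan. A multi-dimensional online contention resolution scheme for revenue maximization. In *SODA*, 2025. arXiv:2404.14679.

P. Krysta and B. Vöcking. Online mechanism design (randomized rounding on the fly). In *ICALP*, 2012.

# A Some Illustrative Examples

The first two examples show that the strategy of Section 3 needs both of its ingredients. In both, $\mathsf{OPT}=Z=\Gamma=1$ and $\theta=1/(4n)$.

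## A.1 Base prices without surcharges

Consider one buyer with value $1$ for every nonempty set. She buys only the cheapest offered item. Each base price is at most $2\theta$ with probability $(\ln2)/(2\Lambda)$. The expected revenue is therefore at most $2\theta+(1-(\ln2)/(2\Lambda))^n=O(1/n)$.

## A.2 Surcharges without random base prices

Fix every base price at $\theta$. Suppose that $n$ buyers with value $2\theta$ for item $1$ are followed by one buyer with value $1$ for it, and that the other items are worthless. Each early buyer takes the item with probability at least $1/2$ if it is still available. The expected revenue is at most $2\theta+2^{-n}=O(1/n)$.

## A.3 The necessity of a logarithmic loss

This example is due to Balcan et al. (2008). One buyer has the submodular valuation $v(S)=\sum_{j=1}^{|S|}1/j$. If she buys $t$ items, each of them costs at most $1/t$. So no item prices earn more than $1$, while $\mathsf{OPT}\ge\ln n$.
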